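\documentclass[11pt,showkeys]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\begin{document}

\title{Exact Bardeen-Type Black Holes in Einstein-Gauss-Bonnet Gravity without Ghosts or Gradient Instabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct in closed form a regular black hole of five-dimensional Einstein-Gauss-Bonnet gravity with a negative cosmological constant. Its source is a Maxwell field coupled to a two-derivative $O(5)$ sigma model. The metric and the matter fields are analytic everywhere, the weak energy condition holds, and above the extremal mass there are exactly two horizons. If the Gauss-Bonnet coupling is small compared with the squared curvature radius of the core, no mode is a ghost, has a gradient instability or loses its kinetic term at any point, the centre included. Regular black holes of pure nonlinear electrodynamics cannot have this property. The exterior also has no growing spherical mode. The solution carries a solid-angle deficit, which can be arbitrarily small. One further scalar removes the deficit and gives the same local properties to a whole class of asymptotically AdS or flat regular black holes, including ones in four-dimensional general relativity. Stability against nonspherical perturbations of finite wavelength is not established.
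\end{abstract}
\keywords{Regular black holes; Einstein-Gauss-Bonnet gravity; Thermodynamics; Hyperbolicity; Stability.}
\maketitle

\section{Introduction}

The black holes of general relativity (GR) contain singularities, and this is a standing reason to modify the theory or its sources. Lovelock gravity \cite{lov} adds higher powers of the curvature while keeping the field equations of second order. In five dimensions it reduces to Einstein-Gauss-Bonnet (EGB) gravity, whose vacuum black holes are still singular \cite{bd}.

Bardeen \cite{bar} replaced the singularity by a de Sitter core, and nonlinear electrodynamics (NED) later supplied a source for such metrics \cite{abg,bro}. Kumar, Singh, Myrzakulov, Yergaliyeva and Upadhyay \cite{src} obtained a Bardeen-AdS black hole of five-dimensional EGB gravity in this way. They located its horizons numerically and studied its thermodynamics. Related higher-dimensional solutions, with a fixed NED Lagrangian, appear in Refs.~\cite{hn,tos}.

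Such sources have a serious defect. De Felice and Tsujikawa \cite{dt1} showed in four dimensions that a photon mode has a negative squared speed near the regular centre, so that short waves grow arbitrarily fast. They found no stable example after adding one scalar field \cite{dt2}. The obstruction extends to dyons \cite{cl} and to a class of curvature-dependent Maxwell couplings \cite{zhou}, and causal NED admits no regular black hole \cite{rt}. Capuano and Longo \cite{cl} pose it as an open problem whether additional fields can support a regular black hole that is free of ghosts, gradient instabilities and strong coupling throughout the spacetime.

Here we construct such black holes, first in the EGB setting of Ref.~\cite{src} and then in four-dimensional GR. As in Ref.~\cite{cl}, the three conditions refer to the kinetic and gradient coefficients of the linear modes, which must be positive and stay away from zero. To our knowledge these are the first examples with a smooth Lagrangian source that is shown to meet all three at every point.

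Several ingredients are borrowed. NED can be written as a Maxwell field coupled to an auxiliary scalar, whose couplings are then reconstructed from the metric \cite{ll}. We make this scalar one component of a dynamical unit vector, and let the topological current of that vector carry the electric charge, as the baryon current does in Refs.~\cite{gw,an}. The horizon structures allowed by hedgehog multiplets were studied in Ref.~\cite{bmp}. The closest earlier work is that of Bahamonde \cite{bah}, who supports a regular metric with a triplet of fixed modulus. That field is not smooth at the centre, and restoring its radial mode is suggested there as future work. Regular black holes have also been built from charged fluids \cite{lz}, from thin shells \cite{ckt} and from infinite towers of curvature terms \cite{bch}.

Section~\ref{s2} presents the solution and its horizons. Section~\ref{s3} compares it with NED and extends it to other metrics. Thermodynamics and stability are treated in Secs.~\ref{s4} and \ref{s5}, and Sec.~\ref{s6} lists what remains open. The signature is mostly plus and $8\pi G=c=1$.

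\section{Black hole solution in EGB gravity}\label{s2}

We work in $n+2$ dimensions with $n=3$. The case $n=2$, $\alpha=0$ is carried along for later use. Let $X$ take values in the unit sphere $S^{n+1}$, whose volume form is $\omega$. The action is
\begin{equation}
S=\int d^{n+2}x\sqrt{-g}\left[\frac{R-2\Lambda+\alpha\mathcal L_{GB}}{2}-\frac{v^2}{2}\partial_\mu X\cdot\partial^\mu X-\frac Z4F_{\mu\nu}F^{\mu\nu}-V\right]+\kappa\int A\wedge X^*\omega .
\label{act}
\end{equation}
Here $\Lambda=-n(n+1)/2l^2$, $\mathcal L_{GB}=R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$ and $F=dA$. The couplings $Z>0$ and $V$ depend on the last component of $X$. The final term is gauge invariant because $X^*\omega$ is closed, and it does not contribute to the stress tensor.

We take the static hedgehog ansatz
\begin{equation}
ds^2=-N^2f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_n^2,\qquad X=(\hat x\sin\theta,\ \cos\theta),\qquad F=NE\,dr\wedge dt,
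\label{ans}
\end{equation}
where $\hat x\in S^n$ is the angular position and $N,f,\theta,E$ depend on $r$. With a suitable orientation and no point charge, the Maxwell equation integrates to
\begin{equation}
Zr^nE=q(\theta)=\kappa\int_0^\theta\sin^n\vartheta\,d\vartheta .
\label{gauss}
\end{equation}
We write a prime for $d/dr$, put $\D=r\,d/dr$, and define
\begin{gather}
\psi=\frac{1-f}{r^2},\qquad h(\psi)=\frac1{l^2}+\psi+2\alpha\psi^2,\qquad h_\psi=1+4\alpha\psi,\nonumber\\
K=v^2\theta'^2,\qquad b=\frac{v^2\sin^2\theta}{r^2},\qquad \E=\frac{q^2}{Zr^{2n}},\qquad U(\theta,r)=\frac n2b+\frac12\E+V .
\end{gather}
After $E$ is eliminated, the reduced Lagrangian is $N[\frac n2(r^{n+1}h)'-r^n(\frac12fK+U)]$. Varying $N$, $f$ and $\theta$ gives
\begin{align}
\frac n2(\D+n+1)h&=\rho\equiv\frac12fK+U,\label{e1}\\
\frac{N'}{N}&=\frac{rK}{nh_\psi},\label{e2}\\
\frac{v^2(Nr^nf\theta')'}{Nr^n}&=U_\theta .\label{e3}
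\end{align}
The angular gravitational equation follows from these by the Bianchi identity, and the other components vanish by symmetry.

Now multiply Eq.~(\ref{e3}) by $r\theta'$. Since $r\partial_rU=-n(b+\E)$ at fixed $\theta$, the right side becomes $\D(\rho-\frac12fK)+n(b+\E)$. Wherever $\theta'\ne0$, Eq.~(\ref{e3}) is therefore equivalent to
\begin{equation}
\E=-\frac{\D\rho}{n}-b+\frac Kn\,J,\qquad J=f\left(\D\ln K+n+\frac{r^2K}{nh_\psi}\right)+\frac32\D f .
\label{key}
\end{equation}
Given $f$ and a monotonic $\theta$, Eq.~(\ref{e2}) fixes $N$, Eq.~(\ref{key}) fixes $Z$ and Eq.~(\ref{e1}) fixes $V$. The task is to choose $f$ and $\theta$ so that $Z$ is positive and both couplings are regular, including at the field values reached at $r=0$ and $r=\infty$.

\subsection{The solution}

Let $n=3$ and $\sigma=v^2/2$. We assume
\begin{equation}
\alpha\ge0,\qquad 8\alpha<l^2<\infty,\qquad 0<\sigma\le\tfrac14,
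\label{range}
\end{equation}
and choose
\begin{equation}
f=1+\frac{r^2}{4\alpha}\left(1-\sqrt{1-\frac{8\alpha}{l^2}+\frac{8\alpha M}{(r^2+e^2)^2}+\frac{8\alpha\sigma}{r^2+e^2}}\right),\qquad \cos\theta=u\equiv\frac{e^2}{r^2+e^2}.
\label{sol}
\end{equation}
For $\alpha=0$ the limit is understood. From now on lengths are measured in units of the core size $e$, so that $e=1$. The square root in Eq.~(\ref{sol}) equals $h_\psi$, and
\begin{equation}
h=Mu^2+\sigma u,\qquad r^2=\frac{1-u}{u},\qquad \D=-2u(1-u)\partial_u .
\end{equation}
It follows that
\begin{equation}
K=\frac{8\sigma u^3}{1+u},\qquad b=2\sigma u(1+u),\qquad \rho=6Mu^3+\frac32b,\qquad
N=\exp\left[-\frac{4\sigma}{3}\int_0^u\frac{u\,du}{(1+u)h_\psi}\right].
\label{data}
\end{equation}
The integral is elementary. To evaluate Eq.~(\ref{key}) we use
\begin{gather}
-\tfrac13\D\rho-b=12Mu^3(1-u)-4\sigma u^3,\qquad \D\ln K+6=\frac{4u(2+u)}{1+u},\nonumber\\
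J=\D\ln K+3-r^2\psi\,(\D\ln K+6)-\frac32r^2\D\psi+\frac{r^2fK}{3h_\psi}.
\label{J}
\end{gather}
With $\tilde f=uf=u-(1-u)\psi$, the result is $\E=u^3(1-u)B(u)$, where
\begin{equation}
B=12M-\frac{4\sigma(9+5u)}{3(1+u)^2}-\frac{32\sigma(2+u)\psi}{3(1+u)^2}+\frac{8\sigma(1-u)(2Mu+\sigma)}{(1+u)h_\psi}+\frac{64\sigma^2u\tilde f}{9(1+u)^2h_\psi}.
\label{B}
\end{equation}
Equation~(\ref{gauss}) gives $q=Q(1-u)^2(1+u/2)$ with $Q=2\kappa/3$. The couplings are then
\begin{equation}
Z(u)=\frac{Q^2(1+u/2)^2}{B(u)},\qquad V(u)=6Mu^3-\frac{4\sigma u^2\tilde f}{1+u}-\frac12u^3(1-u)B(u),
\label{ZV}
\end{equation}
with $u$ read as the last component of $X$. We fix $\kappa$ by $Q^2=B(0)$, so that $Z=1$ at infinity.

\medskip\noindent\textbf{Result 1.} \emph{In the range (\ref{range}) there is an extremal mass parameter $M_{\rm ext}$ with the following properties. For $M\ge M_{\rm ext}$ the couplings (\ref{ZV}) are analytic on $0\le u\le1$, $Z$ is positive there, and Eqs.~(\ref{ans}), (\ref{gauss}), (\ref{sol}) and (\ref{data}) solve all field equations. The fields are analytic everywhere, the curvature is bounded and the weak energy condition holds. There are exactly two simple horizons for $M>M_{\rm ext}$ and one double horizon for $M=M_{\rm ext}$.}
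\medskip

We prove these statements in turn.

\subsection{Horizons and positivity of the gauge coupling}

The function $h$ is increasing on our branch, so $f<0$ exactly when $Mu^2+\sigma u>h(1/r^2)$. With $x=r^2$ this reads
\begin{equation}
M>\mu(x)=\frac{(x+1)^2}{l^2}+(1-\sigma)x+2-\sigma+\frac1x+2\alpha\left(1+\frac1x\right)^2 .
\end{equation}
The function $\mu$ is strictly convex and diverges at both ends of $(0,\infty)$. This proves the horizon count, with $M_{\rm ext}=\min\mu$. Since $\mu>l^{-2}+2-\sigma+2\sqrt{1-\sigma}$, every black hole in the family has
\begin{equation}
M>3,\qquad M>l^{-2}.
\label{Mb}
\end{equation}

Next we bound the five terms of $B$, using $\psi\le h=u(Mu+\sigma)$. The second term is at least $-12\sigma$. The third is at least $-8\sigma(M+\sigma)$, because $u(2+u)/(1+u)^2\le3/4$. The sum of the last two is nonnegative, because $\tilde f\ge-(1-u)(Mu+\sigma)$ and $8\sigma/9<1$. Hence
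\begin{equation}
B\ge10M-\tfrac72>8M\qquad(0\le u\le1).
\label{Bpos}
\end{equation}
As $h_\psi>0$ on $[0,1]$, the functions $\psi$, $B$, $Z$ and $V$ are analytic on this closed interval. We extend $Z$ and $V$ smoothly to $[-1,1]$, keeping $Z>0$. Finally $\theta'>0$ for $r>0$, so Eq.~(\ref{key}) implies Eq.~(\ref{e3}) and all field equations hold.

\subsection{Regularity}

Both $N$ and $f$ are analytic in $r^2$, with $f(0)=1$ and $N>0$. The metric is therefore analytic in the Cartesian coordinates $x^a=r\hat x^a$. The same is true of the matter fields, since
\begin{equation}
X^a=\frac{x^a\sqrt{r^2+2}}{r^2+1}
\end{equation}
and $E=q/Zr^3$ is $r$ times an analytic function of $r^2$. The coordinate $t+\int dr/Nf$ extends all fields analytically through the horizons.

Let $i,j$ be angular directions and $\nu=N'/rN=K/3h_\psi$. The Riemann tensor is determined by four sectional curvatures,
\begin{gather}
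\K_{ij}=\psi,\qquad \K_{ri}=\psi+\tfrac12\D\psi,\qquad \K_{ti}=\K_{ri}-f\nu,\nonumber\\
\K_{tr}=\tfrac12(\D+1)(\D+2)\psi-\tfrac32\nu\,\D f-f(\nu+\D\nu+r^2\nu^2).
\label{curv}
\end{gather}
They are analytic on $0\le u\le1$, because $\nu=O(u^3)$, and hence bounded. At the centre they coincide, and they are positive by Eq.~(\ref{Mb}). The core is therefore de Sitter.

The action (\ref{act}) obeys the null energy condition for every configuration. On the solution the energy density is $\rho>0$ where $f>0$, and $\rho-fK>0$ where $f<0$. This gives the weak energy condition and completes the proof of Result 1.

At large $r$, with $L^{-2}=-\psi(\infty)$,
\begin{equation}
f=\frac{r^2}{L^2}+1-\frac{\sigma}{\sqrt{1-8\alpha/l^2}}+O(r^{-2}),\qquad N=1+O(r^{-4}),\qquad E\simeq\frac{Q}{r^3}.
\end{equation}
The spacetime is asymptotically locally AdS, with a Coulomb field and the solid-angle deficit of a global monopole \cite{bv}. Near $u=0$ we have $V\simeq-2v^2u^2/L^2$, so the scalar $vu$ has $m^2L^2=-4$ and saturates the Breitenlohner-Freedman bound \cite{bf}.

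\section{Comparison with solutions of nonlinear electrodynamics}\label{s3}

\subsection{Why pure NED is not enough}

At $v=0$ the metric has $N=1$ and $h=Mu^2$. It is then a Bardeen-type solution of EGB gravity coupled to NED. In terms of the displacement $P=Q/r^3$, its structure function is $\rho=6M[1+(Q/P)^{2/3}]^{-3}$, which tends to the Maxwell value $P^2/2$ in weak fields.

No solution of this kind can be hyperbolic, and the Gauss-Bonnet term does not help. We adapt the argument of Ref.~\cite{dt1} to five dimensions. For a Lagrangian $\mathcal L(\mathcal F)$ with $\mathcal F=F_{\mu\nu}F^{\mu\nu}/4$, one photon polarisation has the dispersion relation $\mathcal L_{\mathcal F}\xi^2+\mathcal L_{\mathcal{FF}}(\xi_\mu F^{\mu\nu})^2=0$ \cite{boi}. In a radial electric field its squared angular speed is $c_\Omega^2=d\ln E/d\ln P$. The sum of the density and the tangential pressure is $w=EP=-\D\rho/3$, so
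\begin{equation}
c_\Omega^2=-1-\tfrac13\D\ln|w| .
\end{equation}
If $c_\Omega^2\ge0$ near the centre, then $r^3|w|$ is nonincreasing in $r$, and $|w|$ diverges at least as $r^{-3}$. By the field equations this is incompatible with bounded curvature.

The solution of Ref.~\cite{src} has $h=M(r^3+e^3)^{-4/3}$, and therefore
\begin{equation}
c_\Omega^2=\frac{4r^3-6e^3}{3(r^3+e^3)} .
\end{equation}
It has a gradient instability for $r^3<3e^3/2$ and is superluminal for $r^3>9e^3$. Our model escapes the argument because its charge is spread out. The flux $q$ vanishes as $r^4$, and $Z$ stays finite at the centre.

\subsection{Keeping the NED metric function and removing the deficit}

We now add a scalar $\chi$ with Lagrangian $-\frac12v^2(\partial\chi)^2$ to the action (\ref{act}), and take
\begin{equation}
Z=Z(\chi),\qquad V=V_0(\chi)+V_1(\chi)\cos\theta .
\end{equation}
We treat two cases: $n=3$ with $l\le\infty$, and $n=2$ with $\alpha=0$, $l=\infty$. In both we set $u=(1+r^2)^{-(n-1)/2}$.

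Call $f$ \emph{admissible} if $\psi$ is analytic in $u$ on $[0,1]$, $h_\psi>0$ there, $h=O(r^{-n-1})$ at infinity, and the density defined by Eq.~(\ref{e1}) obeys
\begin{equation}
-\frac{\D\rho}{n}=\frac{r^2B_0(u)}{(1+r^2)^{n+1}},\qquad B_0\ \text{analytic and positive on }[0,1].
\end{equation}
This describes an analytic regular NED metric with a decreasing density and a Maxwell tail.

\medskip\noindent\textbf{Result 2.} \emph{For every admissible $f$ and all sufficiently small $v>0$, there are couplings $Z>0$, $V_0$ and $V_1$, analytic on $0\le\chi\le1$, and an everywhere analytic solution with this same $f$. It satisfies the weak energy condition and is asymptotically AdS (flat if $l=\infty$), with no deficit.}
\medskip

To prove this, choose $\chi=u$ and $\cos(\theta/2)=u$, so that $X$ covers the whole sphere. Equations~(\ref{e1}) and (\ref{e2}) hold with $K=v^2(\theta'^2+\chi'^2)$. Equation~(\ref{key}) is now the sum of the two scalar equations, weighted by $\theta'$ and $\chi'$. We find
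\begin{align}
n=3:&\qquad K=\frac{4v^2u^3(5-u^2)}{1+u},\qquad b=4v^2u^3(1+u),\nonumber\\
n=2:&\qquad K=v^2u^4(5-u^2),\qquad\ \ b=4v^2u^4 .
\end{align}
The function $J$ is analytic on $[0,1]$. For $n=3$ this follows from the last line of Eq.~(\ref{J}), since $\D\ln K+6$ and $\D\psi$ are $O(u)$. For $n=2$ it follows because $f$ itself is analytic. At the centre $J=n$ and $K=b$, so $KJ/n-b$ vanishes there. Consequently
\begin{equation}
\E=\frac{r^2B}{(1+r^2)^{n+1}},\qquad B=B_0+v^2B_1+v^4B_2,
\end{equation}
where $B_1$ and $B_2$ are analytic on $[0,1]$ and independent of $v$. For small $v$ we have $B>0$. Since $q/r^{n+1}$ is even in $r$ and nonzero at $r=0$, the coupling $Z=q^2/r^{2n}\E$ is analytic and positive.

The equation for $\theta$ is solved by
\begin{equation}
V_1=\frac{\kappa q\sin^{n-1}\theta}{Zr^{2n}}-\frac{v^2}{\sin\theta}\left[\frac{(Nr^nf\theta')'}{Nr^n}-\frac{n\sin\theta\cos\theta}{r^2}\right].
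\end{equation}
Near $u=0$ the bracket is analytic in $u$ and vanishes at $u=0$, while $\sin\theta=2u\sqrt{1-u^2}$. Near $r=0$ the bracket is odd in $r$, and its $1/r$ pole cancels. The first term is regular at both ends. Thus $V_1$ is analytic on $[0,1]$.

Equation~(\ref{e1}) then defines an analytic $V_0$. The equation for $\chi$ follows from Eq.~(\ref{key}), because $\chi'\ne0$ for $r>0$. We extend the couplings smoothly to all real $\chi$, constant outside a compact interval and with $Z>0$. The density $\rho$ decreases to zero and so is positive. Finally, $N\to1$ by Eq.~(\ref{e2}), and regularity follows as in Sec.~\ref{s2}. This proves Result 2.

Three admissible metrics are of particular interest.
\begin{enumerate}
\item The five-dimensional Bardeen-AdS function (\ref{sol}) with the $\sigma$ term omitted. It has $B_0=12M$.

\item Dymnikova's four-dimensional metric \cite{dym},
\begin{equation}
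f=1-\frac{\rho_0}{2}\left(\frac{\arctan r}{r}-\frac1{1+r^2}\right).
\end{equation}
It has $B_0=2\rho_0$ and is a black hole for large $\rho_0$. This gives an asymptotically flat example in ordinary GR.

\item Black holes whose inner horizon has zero surface gravity, as proposed in Ref.~\cite{cr} to avoid mass inflation. For $n=3$, $\alpha=0$ and $l=\infty$, put $s=1-2u$ and
\begin{equation}
f=\frac{s^3(s-\beta)(1+\beta s)}{1-\beta^2}.
\end{equation}
Then $h=u^2Y(u)$ with $Y$ a polynomial, and $B_0=32(1+5s^2)$ at $\beta=0$. For small $\beta>0$ the metric is therefore admissible, with a triple inner horizon and a simple outer one. For small $\alpha$ and $l^{-2}$, adding a small quadratic polynomial to $Y$ restores the triple zero of $u^2Y-h(1/r^2)$ at $u=1/2$. Such solutions thus exist in EGB-AdS gravity as well.
\end{enumerate}

\section{Thermodynamics}\label{s4}

We return to the solution of Result 1. Its Hawking temperature is
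\begin{equation}
T_+=\frac{Nf'}{4\pi}\bigg|_{r_+}=\frac{N(r_+)}{2\pi r_+(r_+^2+1)(r_+^2+4\alpha)}\left[\frac{2r_+^6}{l^2}+r_+^4-r_+^2-4\alpha-\frac{\sigma r_+^6}{r_+^2+1}\right].
\end{equation}

Let $m=\frac32r^4h$. Consider a static spherical perturbation of the exterior at fixed couplings, which may shift $q(\theta)$ by a constant $\delta q$. Linearising Eq.~(\ref{e1}) and using Eqs.~(\ref{e2}) and (\ref{e3}), we obtain
\begin{equation}
\left[N\left(\delta m-v^2r^3f\theta'\delta\theta\right)\right]'=NE\,\delta q .
\end{equation}
At the horizon $\delta m=\frac32(r_+^2+4\alpha)f'\delta r_+$. At infinity we impose $\cos\theta=a/r^2+O(r^{-4})$, so that $r^3f\theta'\delta\theta\to-2a\,\delta a/L^2$. Integrating over the exterior gives
\begin{equation}
\delta\mathcal M=T_+\delta S_++\Phi\,\delta\mathcal Q,
\end{equation}
where
\begin{gather}
\mathcal M=2\pi^2\lim_{r\to\infty}\left(m-\frac32\sigma r^2+\frac{v^2a^2}{L^2}\right),\qquad S_+=4\pi^3(r_+^3+12\alpha r_+),\nonumber\\
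\mathcal Q=2\pi^2q(\infty),\qquad \Phi=\int_{r_+}^\infty NE\,dr .
\end{gather}
On our solution $\mathcal M=3\pi^2(M-\sigma)+4\pi^2\sigma/L^2$. The entropy is the usual one of EGB gravity \cite{jm}. The correction factor used in Refs.~\cite{mz,src} is absent because the Lagrangian is not varied. The neighbouring solutions in this law need not have a regular centre.

\section{Local and radial stability}\label{s5}

\noindent\textbf{Result 3.} \emph{There is an absolute constant $\epsilon_0>0$ such that the black holes of Result 1 with $M>M_{\rm ext}$ and $\alpha M/e^4\le\epsilon_0$ have the following properties.}
\begin{enumerate}
\item[(a)] \emph{At every point all characteristic cones are Lorentzian and share a time direction. All kinetic coefficients are positive and uniformly bounded away from zero. The matter cones coincide with the light cone.}
\item[(b)] \emph{The exterior has no growing spherically symmetric mode, with gravitational and electromagnetic backreaction included.}
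\end{enumerate}
\emph{Statement (a) also holds for the solutions of Result 2 if $\alpha=0$, or more generally if all four curvatures (\ref{curv}) obey $12\alpha\sup|\K|<1$.}

\subsection{Characteristic speeds}

The gravitational equations contain only first derivatives of the matter fields. The matter equations contain only first derivatives of the metric. The topological term adds no second derivatives to any equation. The principal symbol is therefore block diagonal.

The scalar block is $v^2$ times the wave operator, and the gauge block is $Z$ times the Maxwell operator. Their cones are the light cone. The constant $v$ is nonzero, and $Z$ is positive and continuous on a compact interval. This proves (a) for the matter fields, and for gravity when $\alpha=0$.

For $\alpha>0$ we follow the method of Ref.~\cite{rtw}, allowing $N\ne1$. The symbol for a covector $\xi$ and a metric perturbation $t$ is the quadratic form
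\begin{equation}
\left(\delta^{abc}_{def}+\alpha\,\delta^{abcgh}_{defkl}R_{gh}{}^{kl}\right)\xi_a\xi^d\,t_b{}^e\,t_c{}^f .
\end{equation}
For non-null $\xi$, only the restrictions of $t$ and of the curvature to the four-dimensional space $\xi^\perp$ enter. In a frame that diagonalises the restricted curvature, the form is
\begin{equation}
\xi^2\sum_{a\ne b}\left(t_a{}^at_b{}^b-t_a{}^bt_b{}^a\right)(1+4\alpha\K_{cd}),
\label{form}
\end{equation}
where $\{c,d\}$ is the complement of $\{a,b\}$.

Let the angular part of $\xi$ have length $k$ and point along direction 1. Then $\xi^\perp$ is spanned by directions 2 and 3 and by a plane $\Pi$ in the span of $(t,r,1)$. Define
\begin{equation}
\gamma_t=1+4\alpha\K_{ri},\qquad\gamma_r=1+4\alpha\K_{ti},\qquad\gamma_0=1+4\alpha\K_{tr},\qquad\Sigma=\gamma_t\xi_t\xi^t+\gamma_r\xi_r\xi^r .
\end{equation}
Let $\gamma_\Pi=1+4\alpha\K_\Pi$, where $\K_\Pi$ is the sectional curvature of $\Pi$. Let $W$ be the compression of ${\rm diag}(\gamma_r,\gamma_t,h_\psi)$ to $\Pi$. Then
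\begin{equation}
\xi^2\gamma_\Pi=\Sigma+\gamma_0k^2,\qquad \xi^2\det W=h_\psi\Sigma+\gamma_t\gamma_rk^2 .
\end{equation}

The form (\ref{form}) splits into three sectors. The traceless part of $t$ in the $(2,3)$ plane has coefficient $\gamma_\Pi$. The components mixing $\Pi$ with direction 2 or 3 have determinant $\det W$. The remaining components are $t_\Pi$ and $t_2{}^2=t_3{}^3=z$, and they contribute a multiple of
\begin{equation}
h_\psi\det\left(t_\Pi+\frac{2zW}{h_\psi}\right)+z^2\left(\gamma_\Pi-\frac{4\det W}{h_\psi}\right).
\end{equation}
The characteristic polynomial depends continuously on $\xi$, so the tensor, vector and scalar cones are
\begin{equation}
\Sigma+\gamma_0k^2=0,\qquad h_\psi\Sigma+\gamma_t\gamma_rk^2=0,\qquad 3h_\psi\Sigma+(4\gamma_t\gamma_r-h_\psi\gamma_0)k^2=0 .
\label{cones}
\end{equation}

If $12\alpha\sup|\K|<1$, then $h_\psi$ and the three $\gamma$'s lie in a compact subinterval of $(2/3,4/3)$. Every coefficient in Eq.~(\ref{cones}) is then positive and bounded away from zero. In particular, the kinetic terms have the same signs as in GR. The timelike frame vector, which is along $t$ or $r$ according to the sign of $f$, is timelike for all cones.

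The horizons cause no difficulty. On the $(t,r)$ plane we have $\Sigma=\gamma_t\,\xi^2-4\alpha\nu(\xi\cdot\nabla r)^2$. This form is regular, its determinant relative to the metric is $\gamma_t\gamma_r$, and where $\nabla r$ is null a boost makes the second term as small as desired.

It remains to check the curvature bound for Result 1. By Eq.~(\ref{Mb}), when $\alpha M\le1/16$ the variables
\begin{equation}
\left(u,\ \sigma,\ \frac1M,\ \frac1{Ml^2},\ \alpha M\right)\in\mathcal C=[0,1]\times[0,\tfrac14]\times[0,\tfrac13]\times[0,1]\times[0,\tfrac1{16}]
\end{equation}
range over a compact set on which $h_\psi^2\ge1/2$. The functions $\psi/M$, $\tilde f/M$, $B/M$ and $\K/M$ are analytic on $\mathcal C$. Thus $|\K|\le CM$ with an absolute constant $C$, and (a) holds whenever $\alpha M<1/12C$.

\subsection{Spherical perturbations}

Let $N$, $f$ and $\theta$ depend on time. Equations~(\ref{gauss}), (\ref{e1}) and (\ref{e2}) keep their form to first order. The $tr$ equation is $\partial_tm=v^2r^3f\theta'\partial_t\theta$ \cite{mn}. For a mode proportional to $e^{\Omega t}$ with $\Omega\neq0$, it gives
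\begin{equation}
\delta\psi=\frac{2v^2f\theta'}{3rh_\psi}\,\delta\theta .
\label{dpsi}
\end{equation}
We eliminate $f'$ and $N'$ from the scalar equation with Eqs.~(\ref{e1}) and (\ref{e2}). It becomes $\Omega^2\delta\theta/N^2f=\delta I$, where
\begin{equation}
I=\left(\frac1{r^2}-\psi\right)\D^2\theta+\Gamma\,\D\theta-\frac{U_\theta}{v^2},\qquad \Gamma(r,\psi,\theta)=\frac2{r^2}-4\psi+\frac{4h-2U/3}{h_\psi}.
\end{equation}
By Eq.~(\ref{dpsi}), $\delta I=-H\delta\theta$, where $H$ is $-(Nr^3)^{-1}\partial_rNr^3f\partial_r$ plus a real potential.

We test $H$ on the positive function $\eta=\D\theta$. Applying $\D$ to the background equation $I=0$ gives $H\eta=\mathcal P\eta$, with
\begin{equation}
\mathcal P=\Delta\left(\frac{\D\eta}{\eta}-\Gamma_\psi\right)+\frac{2(b+\E)}{h_\psi}-\frac{2}{r^2}\left(\frac{\D\eta}{\eta}+2\right)+\frac{3}{r^2K}\left[\frac{\D(r^2b)}{r^2}+\frac{\D(r^6\E)}{r^6}\right].
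\end{equation}
Here $\Delta$ is the difference between the expression (\ref{dpsi}) at $\delta\theta=\eta$ and $\D\psi$. The last three terms come from the explicit dependence of $I$ on $r$. On our solution
\begin{gather}
\Delta=\frac{\frac23fK+2u(1-u)(2Mu+\sigma)}{h_\psi},\qquad \frac{\D\eta}{\eta}=-2+\frac{2u(2+u)}{1+u},\nonumber\\
\Gamma_\psi=-\frac{4\alpha}{h_\psi}\left(\frac{fK}{3h_\psi}-\D\psi\right),
\end{gather}
and therefore
\begin{equation}
\mathcal P=\frac{u(3+u)}{1+u}+\left[\Delta\left(\frac{\D\eta}{\eta}-\Gamma_\psi\right)+\frac{2(b+\E)}{h_\psi}\right]+\frac{3u^2(1+u)}{4\sigma}\left[4B-(1-u)B_u\right].
\label{P}
\end{equation}

We show that $\mathcal P>0$ outside the horizon, beginning with $\alpha=0$. Then $\psi=Mu^2+\sigma u-l^{-2}$, and Eq.~(\ref{Mb}) gives $\tilde f\le3M/2$ and $\tilde f_u\le3M/2$. The $u$-derivatives of the last four terms of Eq.~(\ref{B}) are at most $13/3$, $0$, $4M$ and $5M/6$ respectively. Hence $B_u<7M$, and Eq.~(\ref{Bpos}) gives
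\begin{equation}
4B-(1-u)B_u>25M .
\end{equation}
Where $f\ge0$ we have $\Delta\ge0$ and $fK\le3Mu^2$. Also $\D\eta/\eta\ge-2$ and $b+\E\ge2\sigma u$. The first square bracket in Eq.~(\ref{P}) is thus at least $4\sigma u-2\Delta\ge-12Mu^2$. It follows that
\begin{equation}
\mathcal R\equiv\frac{\sigma}{Mu^2}\left[\mathcal P-\frac{u(3+u)}{1+u}\right]\ge\frac{75}{4}-12\sigma>15 .
\end{equation}

For general $\alpha$, the terms of order $u$ in that same bracket are $-4\sigma u/h_\psi$ and $+4\sigma u/h_\psi$, and they cancel. So $\mathcal R$ is analytic on $\mathcal C$. It exceeds 15 on the compact set where $\alpha M=0$ and $\tilde f/M\ge0$. By compactness it remains positive where $\tilde f/M\ge0$, provided $\alpha M$ is below an absolute constant. We take $\epsilon_0$ smaller than this constant, than $1/16$ and than $1/12C$.

Suppose now that a mode has ${\rm Re}\,\Omega>0$, is regular on the future horizon, and obeys the boundary condition of Sec.~\ref{s4} at infinity. Write $\delta\theta=\eta\zeta e^{\Omega t}$. Then $\zeta\sim(r-r_+)^{\Omega/4\pi T_+}$ at the horizon and $\zeta={\rm const}+O(r^{-2})$ at infinity. Integration by parts leaves no boundary terms and gives
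\begin{equation}
\Omega^2\int_{r_+}^\infty\frac{r^3\eta^2|\zeta|^2}{Nf}\,dr=-\int_{r_+}^\infty Nr^3\eta^2\left(f|\zeta'|^2+\mathcal P|\zeta|^2\right)dr<0 .
\end{equation}
This makes $\Omega$ purely imaginary, which is a contradiction. The proof of Result 3 is complete.

\section{Final remarks and perspectives}\label{s6}

The Bardeen-AdS black hole of Ref.~\cite{src} has a regular metric, but its source is not hyperbolic near the centre, and no choice of $\mathcal L(\mathcal F)$ can repair this. We have replaced it by an exact solution whose matter fields are regular too and whose perturbations propagate with real speeds at every point. Its horizon structure is determined analytically, and its exterior is stable against spherical modes. A second construction keeps any admissible NED metric function, with ordinary AdS or flat asymptotics. It provides the kind of black hole asked for in Ref.~\cite{cl}, in four-dimensional GR as well as in EGB gravity.

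These results have definite limits.
\begin{enumerate}
\item The couplings $Z$ and $V$ are reconstructed and depend on the parameters of the solution, as does the structure function of Ref.~\cite{src}. We do not obtain a continuous family of regular black holes within one theory, and for this reason we have not discussed $P$-$V$ criticality.
\item Hyperbolicity excludes growth rates that diverge at short wavelength, but it does not exclude slower instabilities. We have not treated nonspherical modes of finite wavelength, and we claim no mode stability for the solutions of Result 2. For very small $v$, a remnant of the NED instability may well survive in the core at finite wavelength.
\item For $\alpha>0$ the graviton cones (\ref{cones}) can lie outside the light cone, as is usual in EGB gravity \cite{rtw}.
\item We have not studied the nonlinear fate of the inner horizon.
\end{enumerate}
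The natural next step is the full multipole analysis of the solution (\ref{sol}), for which all background quantities are available in closed form.

\end{document}
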